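\documentclass[a4paper,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vac}{|0\rangle}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\ini}{\mathrm{in}}

\begin{document}
\begin{frontmatter}
\title{The Deformed Principal Subspaces and Dual Pairs in Affine Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The duality between the generalized principal subspaces of a lattice and of its dual is extended to filtered deformations of principal subspaces.
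The principal subalgebra of an affine vertex algebra of any type and any positive integral level is such a deformation.
As a consequence, its invariants in all integrable modules are determined, and it is shown to form a dual pair with its commutant.
In the universal affine vertex algebra, the dual pair property holds exactly at the non-critical levels.
\end{abstract}

\begin{keyword}
principal subspaces, generalized vertex algebras, commutants, dual pairs.
\end{keyword}
\end{frontmatter}

\section{Introduction}

The {\it commutant} $\Com(A,V)$ of a subalgebra $A$ of a vertex algebra $V$ consists of the vectors killed by all $a(n)$ with $a\in A$ and $n\geq 0$.
If $A$ is in turn the commutant of $\Com(A,V)$, the two subalgebras are said to form a {\it dual pair}.

Let $\g$ be a simple Lie algebra and $\n$ the nilradical of a Borel subalgebra.
The {\it principal subalgebra} $W$ of the simple affine vertex algebra $L_k(\g)$ is the subalgebra generated by $\n$.
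It goes back to Feigin and Stoyanovsky \cite{SF}.
For positive integral $k$, quasi-particle bases of $W$ are known in all types, by the work of Georgiev \cite{G} and of Butorac and Ko\v{z}i\'c (see \cite{BuK,BKP} and the references there).
Admissible levels are studied in \cite{LM}.

There is a parallel theory for lattices.
A basis of a lattice $L$ gives a principal subspace $W_L$ of the lattice vertex algebra $V_L$, and $W_L$ is a free vertex algebra \cite{R,MP}.
Kawasetsu \cite{K1} extended this to non-integral lattices and proved a duality theorem: $W_L$ and $W_{L^\circ}$, where $L^\circ$ is the dual lattice, are the invariant subspaces of each other.
This determines the commutant of $W$ when $\g$ is simply laced and $k=1$.
Later he showed that $W$ and its commutant form a dual pair when $\g=\mathfrak{sl}_2$ and $k=1$ \cite{K2}.
We know of no other case in which the dual pair property has been established.
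At higher levels, the Weyl module filtration of Kato and Loktev \cite{KL} determines the graded dimension of the commutant.

In this paper, we remove the restrictions on the type and on the level.
We call a subalgebra of $V_L$ a {\it deformed principal subspace} if its leading terms span $W_L$.
We prove that its invariant subspace is a deformation of $W_{L^\circ}$, from which the subalgebra can be recovered (Theorem \ref{thm:deformed}).
The theorem of \cite{K1}, which we use, is the case of the trivial deformation.
The key point is that every vector of $W_{L^\circ}$ can be corrected to an invariant by lower terms, because the obstructions are closed polynomial $1$-forms (Lemma \ref{lem:lift}).

Then, we apply this to $W\subset L_k(\g)$ for {\it every} simple $\g$ and {\it every} positive integer $k$.
We find a generalized principal subspace $W^\circ$, with one generator for each fundamental weight, such that the following hold (Theorem \ref{thm:main}):
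\begin{enumerate}
\item $W$ is the commutant of $W^\circ$ in $L_k(\g)$;
\item the invariants of $W$ in any irreducible integrable highest weight module of level $k$ are spanned by the homomorphic images of $W^\circ$;
\item $W$ and $\Com(W,L_k(\g))$ form a dual pair.
\end{enumerate}

Finally, we ask whether the third statement holds at all complex levels.
In the universal affine vertex algebra, it holds if and only if the level is not critical (Theorem \ref{thm:univ}).
In the simple quotient, it fails for $\mathfrak{sl}_2$ at level $-1/2$ (Proposition \ref{prop:counter}).
We do not classify the remaining levels for the simple quotient.

Section 2 collects the facts on lattices that we need.
In section 3, we prove the duality of deformed principal subspaces.
In section 4, we show that $W$ is a deformed principal subspace.
In section 5, we compute graded dimensions and prove the three statements above.
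Section 6 treats the other levels.

\subsection*{Notations.}
The ground field is $\C$, and $\Z_+=\{0,1,2,\ldots\}$.
We write $Y(a,z)=a(z)=\sum_n a(n)z^{-n-1}$ and $(q)_n=\prod_{r=1}^n(1-q^r)$.
For a module $M$ over a vertex algebra $A$, the space $M^{A_+}$ is the common kernel of the $a(n)$ with $a\in A$ and $n\geq 0$.
The {\it polar part} of a Laurent series is the sum of its terms with negative exponent.

\section{Preliminaries on lattice generalized vertex algebras}

\subsection{Vertex operators}

Let $\h$ be a finite-dimensional vector space with a non-degenerate symmetric bilinear form $(\cdot|\cdot)$, and let $\varepsilon:\h\times\h\to\C^\times$ be a normalized $2$-cocycle.
We use the generalized vertex algebra \cite{DL,BK}
\[
V_\h=\bigoplus_{\lambda\in\h}V^\lambda,\qquad V^\lambda=M(1)\otimes e^\lambda,
\]
where $M(1)$ is the Heisenberg Fock space.
The vectors of $V^\lambda$ have {\it charge} $\lambda$.
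The {\it weight} of $e^\lambda$ is $(\lambda|\lambda)/2$, and $\alpha(-n)$ raises the weight by $n$.
For $\Gamma\subset\h$, put $V_\Gamma=\bigoplus_{\lambda\in\Gamma}V^\lambda$.
With $E^\pm(\alpha,z)=\exp(-\sum_{\pm n>0}\alpha(n)z^{-n}/n)$, we have
\begin{gather}
e^\alpha(z)(u\otimes e^\lambda)=\varepsilon(\alpha,\lambda)z^{(\alpha|\lambda)}E^-(\alpha,z)E^+(\alpha,z)u\otimes e^{\alpha+\lambda},\label{eq:vo}\\
E^+(\alpha,z)E^-(\beta,w)=(1-w/z)^{(\alpha|\beta)}E^-(\beta,w)E^+(\alpha,z).\label{eq:EE}
\end{gather}
The locality factor is the bimultiplicative function
\[
\eta(\alpha,\beta)=e^{\pi\mathrm{i}(\alpha|\beta)}\varepsilon(\alpha,\beta)\varepsilon(\beta,\alpha)^{-1}.
\]
For $a\in V^\alpha$, $b\in V^\beta$ and $v\in V^\lambda$, the Borcherds identity reads
\begin{multline}\label{eq:B}
\sum_{r\geq0}\binom mr(a(n+r)b)(m+p-r)v=\sum_{r\geq0}(-1)^r\binom nr\Bigl(a(m+n-r)b(p+r)v\\
-\eta(\alpha,\beta)e^{\pi\mathrm{i}n}b(n+p-r)a(m+r)v\Bigr),
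\end{multline}
where $n+(\alpha|\beta)$, $m+(\alpha|\lambda)$ and $p+(\beta|\lambda)$ are integers.
We call the case $m=0$ the {\it associativity formula}.

Let $\{\beta_j\}_{j\in J}$ be a basis of $\h$ and $\{\beta_j^\circ\}_{j\in J}$ the dual basis.
Put $L=\bigoplus\Z\beta_j$ and $L^\circ=\bigoplus\Z\beta_j^\circ$.
By the {\it even case} we mean that $L$ is an even lattice and $\eta=1$ on $L\times L$.
For an even lattice, $\varepsilon$ can always be chosen in this way, with values $\pm1$ on $L\times L$.
Then $V_L$ is the usual lattice vertex algebra, and the $V_{L+\lambda}$ ($\lambda\in L^\circ$) are irreducible $V_L$-modules.

In the even case, fix a representative $\lambda$ of each class in $L^\circ/L$.
For $s\in V_{L+\lambda}$ and $v\in V^\mu$ with $\mu\in L^\circ$, put $\mathcal{Y}(s,z)v=\eta(\mu,\lambda)Y(s,z)v$.
Then (\ref{eq:B}) with $n=0$ gives
\begin{equation}\label{eq:int}
[a(m),\mathcal{Y}(s,z)]=\sum_{r\geq0}\binom mr z^{m-r}\mathcal{Y}(a(r)s,z)\qquad(a\in V_L,\ m\in\Z).
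\end{equation}

\subsection{The generalized principal subspaces}

Let $W_L\subset V_L$ and $W_{L^\circ}\subset V_{L^\circ}$ be the subalgebras generated by the $e^{\beta_j}$ and by the $e^{\beta_j^\circ}$, respectively.
For $a\in V_L$ and $v\in V_{L^\circ}$, the series $Y(a,z)v$ has integral exponents.
For $S\subset V_L$ and $S'\subset V_{L^\circ}$, we put
\begin{align*}
S^\perp&=\{v\in V_{L^\circ}\mid a(n)v=0\text{ for all }a\in S,\ n\in\Z_+\},\\
{}^\perp S'&=\{a\in V_L\mid a(n)v=0\text{ for all }v\in S',\ n\in\Z_+\}.
\end{align*}

\begin{thm}[\cite{K1,R}]\label{thm:known}
\begin{enumerate}
\item For any total order on $J$, the space $W_L$ is spanned by the monomials $e^{\beta_{j_1}}(n_1)\cdots e^{\beta_{j_s}}(n_s)\vac$ with $j_1\geq\cdots\geq j_s$.
Its part of charge $\beta=\sum n_j\beta_j$, $n_j\in\Z_+$, has graded dimension $q^{(\beta|\beta)/2}/\prod_j(q)_{n_j}$.
The same statements hold for $W_{L^\circ}$.
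\item In the even case, suppose that elements $x_j$ of a vertex algebra satisfy $x_j(n)x_{j'}=0$ for all $n\geq-(\beta_j|\beta_{j'})$.
Then $e^{\beta_j}\mapsto x_j$ extends to a homomorphism from $W_L$.
\item We have $\{e^{\beta_j}\}_{j\in J}^\perp=W_L^\perp=W_{L^\circ}$ and ${}^\perp\{e^{\beta_j^\circ}\}_{j\in J}=W_L$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorems 5.1 and 7.1]{K1}, and part (2) is \cite[Theorem 2]{R}.
Part (3) is \cite[Theorem 7.2]{K1}.
Here the associativity formula allows us to test on generators only, and skew-symmetry exchanges the two arguments of $Y$.

\section{The deformed principal subspaces}

\subsection{Leading terms}

Fix a subgroup $K\subset L$ such that $\eta=1$ on $K\times L$ and on $L\times K$.
Then $(K|L)\subset\Z$, so $K\subset L^\circ$.
We assume that the form is positive definite on $K$.
The choice $K=0$ is always possible.
Fix a total order on $K$ compatible with addition.
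For $\lambda,\mu\in\h$, write $\lambda\leq\mu$ if $\mu-\lambda$ is a non-negative element of $K$.
Put $V^{\leq\mu}=\bigoplus_{\lambda\leq\mu}V^\lambda$, and define $V^{<\mu}$ likewise.

We call a vector {\it homogeneous} if it has a single weight and its charges lie in a single coset of $K$.
Identity (\ref{eq:B}) remains valid for homogeneous $a,b\in V_L$ and for $v\in V_{L^\circ}$.
Since $K$ is positive definite, the homogeneous vectors with a given coset and weight form a finite-dimensional space.

The {\it leading term} of a non-zero homogeneous vector is its non-zero component of greatest charge.
A subspace $U$ is {\it graded} if it is spanned by homogeneous vectors.
In that case, $\ini(U)$ denotes the span of their leading terms.
The spaces $U$ and $\ini(U)$ have the same dimension in each coset and weight.
Hence, for graded subspaces,
\begin{equation}\label{eq:in}
U'\subset U\ \text{ and }\ \ini(U)\subset\ini(U')\quad\text{imply}\quad U'=U.
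\end{equation}

\begin{dfn}
A {\it deformed principal subspace} is a graded subalgebra $A\subset V_L$ with $\ini(A)=W_L$.
\end{dfn}

\subsection{Duality of the deformed principal subspaces}

\begin{thm}\label{thm:deformed}
Let $A\subset V_L$ be a deformed principal subspace.
\begin{enumerate}
\item The subspace $A^\perp$ is graded, and $\ini(A^\perp)=W_{L^\circ}$.
\item Choose homogeneous $s_j\in A^\perp$ with leading terms $e^{\beta_j^\circ}$. Then
\[
{}^\perp(A^\perp)={}^\perp\{s_j\}_{j\in J}=A.
\]
\end{enumerate}
\end{thm}

The proof needs three lemmas.
Choose homogeneous $X_j\in A$ with leading terms $e^{\beta_j}$.
For $\beta\in L$, put
\begin{equation}\label{eq:F}
F^\beta=\mathrm{span}\{X_{j_1}(n_1)\cdots X_{j_s}(n_s)\vac\mid\beta_{j_1}+\cdots+\beta_{j_s}\leq\beta\}.
\end{equation}
The component of such a monomial in charge $\beta_{j_1}+\cdots+\beta_{j_s}$ is the corresponding monomial in the $e^{\beta_j}$.
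So (\ref{eq:in}) gives $A\cap V^{\leq\beta}=F^\beta$.

\begin{lem}\label{lem:bound}
Let $v\in V_{L^\circ}$ and $\lambda\in L^\circ$ satisfy
\begin{equation}\label{eq:defect}
X_j(n)v\in V^{\leq\lambda+\beta_j}\qquad(j\in J,\ n\in\Z_+).
\end{equation}
Then $a(n)v\in V^{\leq\lambda+\beta}$ for all $a\in A\cap V^{\leq\beta}$ and $n\in\Z_+$.
\end{lem}

\begin{proof}
We may assume that $a$ is a monomial as in (\ref{eq:F}), and we use induction on its length.
If $a=\vac$, then $a(n)=0$.
Let $a=X_j(n')b$ with a shorter monomial $b\in F^{\beta-\beta_j}$.
By associativity, $a(n)v$ is a combination of the vectors
\[
X_j(n'-r)b(n+r)v\quad\text{and}\quad b(n'+n-r)X_j(r)v\qquad(r\geq0).
\]
The former lie in $V^{\leq\lambda+\beta}$ by induction, and the latter by (\ref{eq:defect}).
\end{proof}

Define operators $D_{j,r}$ on $M(1)$ by $E^+(\beta_j,z)=\sum_{r\in\Z}D_{j,r}z^{-r}$.
Thus $D_{j,0}=1$, and $D_{j,r}=0$ for $r<0$.

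\begin{lem}\label{lem:poincare}
Let $p_j$ $(j\in J)$ be integers, and put $\Sigma=\{(j,r)\in J\times\Z\mid r>p_j\}$.
Suppose that vectors $u_\sigma\in M(1)$ $(\sigma\in\Sigma)$, almost all zero, satisfy $D_\sigma u_\tau=D_\tau u_\sigma$ for all $\sigma,\tau\in\Sigma$.
Then there is $u\in M(1)$ with $D_\sigma u=u_\sigma$ for all $\sigma\in\Sigma$.
\end{lem}

\begin{proof}
If some $p_j$ is negative, then $(j,0)\in\Sigma$, and $u=u_{j,0}$ is a solution.
Suppose that all $p_j\geq0$.
The $D_{j,r}$ with $r\geq1$ freely generate the polynomial algebra $\C[\beta_j(n)\mid j\in J,\ n\geq1]$.
As a module over this algebra, $M(1)$ is its graded dual, because the form is non-degenerate.
Hence we can identify $M(1)$ with a polynomial ring $\C[x_{j,r}]$ so that $D_{j,r}=\partial/\partial x_{j,r}$.
The assertion is now the Poincar\'e lemma for the closed form $\sum_\sigma u_\sigma dx_\sigma$, with the other variables as parameters.
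\end{proof}

\begin{lem}\label{lem:lift}
Let $v\in V_{L^\circ}$ be homogeneous and satisfy {\rm(\ref{eq:defect})}.
Then there is $v'\in V^\lambda$, of the same weight as $v$, such that
\[
X_j(n)(v-v')\in V^{<\lambda+\beta_j}\qquad(j\in J,\ n\in\Z_+).
\]
\end{lem}

\begin{proof}
Let $o_j(z)$ be the component in charge $\lambda+\beta_j$ of the polar part of $X_j(z)v$.
It suffices to find $v'\in V^\lambda$ such that $e^{\beta_j}(z)v'$ has polar part $o_j(z)$ for each $j$.
Indeed, we can then replace $v'$ by its component of the right weight.

Fix $j,j'\in J$ and put $n=-(\beta_j|\beta_{j'})$.
For $r\geq0$ we have $e^{\beta_j}(n+r)e^{\beta_{j'}}=0$, so
\[
X_j(n+r)X_{j'}\in A\cap V^{<\beta_j+\beta_{j'}}.
\]
Apply (\ref{eq:B}) to $a=X_j$ and $b=X_{j'}$, with this $n$ and with $m,p\in\Z_+$.
The left side involves only non-negative modes of these vectors.
By Lemma \ref{lem:bound}, it lies in $V^{<\lambda+\beta_j+\beta_{j'}}$.
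On the right side, only non-negative modes act directly on $v$.
Taking the component of charge $\lambda+\beta_j+\beta_{j'}$, we obtain
\begin{equation}\label{eq:cocycle}
z^n(1-w/z)^ne^{\beta_j}(z)o_{j'}(w)\equiv\eta(\beta_j,\beta_{j'})e^{\pi\mathrm{i}n}w^n(1-z/w)^ne^{\beta_{j'}}(w)o_j(z).
\end{equation}
Here $\equiv$ means that the coefficients of $z^{-m-1}w^{-p-1}$ agree for all $m,p\in\Z_+$.

Since $E^-(\beta_j,z)$ is an invertible power series, there is $u_j(z)\in z^{-1}M(1)[z^{-1}]$ such that $o_j(z)$ is the polar part of
\[
\tilde o_j(z)=\varepsilon(\beta_j,\lambda)E^-(\beta_j,z)u_j(z)\otimes e^{\lambda+\beta_j}.
\]
Relation (\ref{eq:cocycle}) remains true with $\tilde o$ in place of $o$.
Put $p_j=(\beta_j|\lambda)\in\Z$.
By (\ref{eq:vo}), (\ref{eq:EE}) and the cocycle identity, the difference of its two sides is then
\[
\varepsilon(\beta_j,\beta_{j'})\varepsilon(\beta_j+\beta_{j'},\lambda)E^-(\beta_j,z)E^-(\beta_{j'},w)G(z,w)\otimes e^{\lambda+\beta_j+\beta_{j'}},
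\]
where $G$ is the Laurent polynomial
\[
G(z,w)=z^{p_j}E^+(\beta_j,z)u_{j'}(w)-w^{p_{j'}}E^+(\beta_{j'},w)u_j(z).
\]
Multiplication by a power series in $z,w$ preserves the relation $\equiv0$.
Therefore $G\equiv0$.

Write $u_j(z)=\sum_{r>p_j}u_{j,r}z^{p_j-r}$.
Then $G\equiv0$ says that $D_{j,r}u_{j',r'}=D_{j',r'}u_{j,r}$ for $r>p_j$ and $r'>p_{j'}$.
Lemma \ref{lem:poincare} gives $u\in M(1)$ such that $z^{p_j}E^+(\beta_j,z)u$ has polar part $u_j(z)$ for every $j$.
By (\ref{eq:vo}), the vector $v'=u\otimes e^\lambda$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deformed}]
(1) The $X_j$ generate $A$.
By associativity, $A^\perp=\{X_j\}_{j\in J}^\perp$, and this space is graded.
The leading term of a homogeneous vector of $A^\perp$ is killed by all $e^{\beta_j}(n)$ with $n\geq0$.
Hence $\ini(A^\perp)\subset W_{L^\circ}$ by Theorem \ref{thm:known}(3).

Conversely, let $v_0\in W_{L^\circ}$ be a non-zero vector of charge $\lambda_0$ and of a single weight.
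Let $U$ be the space of homogeneous vectors with the coset and the weight of $v_0$.
For $v\in U\setminus A^\perp$, let $d(v)$ be the least $\lambda$ for which (\ref{eq:defect}) holds.
Since $\dim U<\infty$, the function $d$ takes finitely many values.

If $v_0\notin A^\perp$, then $d(v_0)<\lambda_0$ by Theorem \ref{thm:known}(3).
For $v\in U\setminus A^\perp$, Lemma \ref{lem:lift} gives $v'\in U$ of charge $d(v)$ such that either $v-v'\in A^\perp$ or $d(v-v')<d(v)$.
Starting from $v_0$, we reach an element of $A^\perp$ after finitely many such corrections.
All corrections have charge less than $\lambda_0$, so this element has leading term $v_0$.

(2) We have $A\subset{}^\perp(A^\perp)\subset{}^\perp\{s_j\}_{j\in J}$, and the last space is graded.
The leading terms of its homogeneous vectors lie in ${}^\perp\{e^{\beta_j^\circ}\}_{j\in J}=W_L=\ini(A)$.
By (\ref{eq:in}), the three spaces are equal.
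\end{proof}

\section{The principal subalgebras of affine vertex algebras}

Let $\g=\n_-\oplus\mathfrak{t}\oplus\n$ be a simple Lie algebra of rank $l$ with Chevalley generators $e_i,h_i,f_i$, and let $\hat\g$ be its affinization.
Long roots have squared length $2$.
In sections 4 and 5, the level $k$ is a positive integer, and $W\subset L_k(\g)$ is the subalgebra generated by $\n$, or equivalently by $e_1,\ldots,e_l$.

\subsection{A lattice realization}

Write $\g$ as the fixed-point algebra of a diagram automorphism of a simply laced simple Lie algebra $\dot\g$ \cite[\S\S7.9, 8.3]{Kac}.
For $\g=B_l,C_l,F_4,G_2$ we take $\dot\g=D_{l+1},A_{2l-1},E_6,D_4$, and otherwise $\dot\g=\g$.
The Chevalley generators of $\g$ are the orbit sums of those of $\dot\g$.
The two algebras have the same highest root vector, and their normalized forms agree on $\g$.

Let $L$ be the root lattice of $\dot\g^{\oplus k}$.
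We are in the even case, and $L^\circ$ is the weight lattice.
Let $\alpha_{i,1},\ldots,\alpha_{i,k_i}$ be the simple roots of $\dot\g^{\oplus k}$ lying over the node $i$ of $\g$.
They are mutually orthogonal.
We number them copy by copy, and within each copy we use a fixed order of the branches that the automorphism permutes.
If $i,i'$ are adjacent and $k_{i'}=\rho k_i$ with $\rho\in\{1,2,3\}$, then
\begin{equation}\label{eq:adj}
(\alpha_{i,a}|\alpha_{i',b})=\begin{cases}-1&\text{if }a=\lceil b/\rho\rceil,\\0&\text{otherwise.}\end{cases}
\end{equation}
Roots over distinct non-adjacent nodes are orthogonal.

By the Frenkel--Kac construction \cite{FK}, the diagonal copy of $\g$ lies in $V_L$, with
\[
e_i=\sum_{a=1}^{k_i}e^{\alpha_{i,a}},\qquad h_i=\sum_{a=1}^{k_i}\alpha_{i,a}(-1)\vac.
\]
This makes $V_{L^\circ}$ a direct sum of irreducible integrable highest weight $\hat\g$-modules of level $k$.
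The summand generated by $\vac$ is $L_k(\g)$, so $W\subset L_k(\g)\subset V_L$.

\begin{lem}\label{lem:occur}
Every irreducible integrable highest weight $\hat\g$-module of level $k$ is a summand of $V_{L^\circ}$.
\end{lem}

\begin{proof}
Let $k=1$.
Since $\g$ and $\dot\g$ share the highest root vector, every dominant weight of level one for $\g$ is the restriction of one for $\dot\g$.
The lemma follows in this case.

In general, let $\Lambda$ be dominant integral of level $k$.
The level one weight $\Lambda-(k-1)\Lambda_0$ equals $w\Lambda'$, with $\Lambda'$ dominant and $w$ in the affine Weyl group.
The PRV theorem \cite{Ma,Lit} states that, for dominant integral $\Lambda'',\Lambda'$, the module whose highest weight is the dominant conjugate of $\Lambda''+w\Lambda'$ occurs in $L(\Lambda'')\otimes L(\Lambda')$.
Hence $L(\Lambda)$ occurs in $L((k-1)\Lambda_0)\otimes L(\Lambda')$, which embeds in $V_{L^\circ}$.
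\end{proof}

We shall not use the simple roots as the basis of $L$.
Let $\omega_{i,a}$ be the fundamental weights dual to the $\alpha_{i,a}$, and put $\omega_{i,k_i+1}=0$.
Set $J=\{(i,m)\mid1\leq i\leq l,\ 1\leq m\leq k_i\}$ and
\begin{equation}\label{eq:basis}
\beta_{i,m}=\alpha_{i,1}+\cdots+\alpha_{i,m},\qquad\beta_{i,m}^\circ=\omega_{i,m}-\omega_{i,m+1}.
\end{equation}
These are dual bases of $L$ and $L^\circ$.
From now on, $W_L$ and $W_{L^\circ}$ refer to them.
Let $K$ be the subgroup with basis $\{\alpha_{i,a}-\alpha_{i,a+1}\mid a<k_i\}$, ordered lexicographically so that these basis vectors are positive.
The $e_i$ are homogeneous, so $W$ is graded.

\subsection{Structure of the principal subalgebras}

\begin{thm}\label{thm:affine}
The subalgebra $W\subset V_L$ is a deformed principal subspace for the basis {\rm(\ref{eq:basis})}.
\end{thm}

This is a reformulation of the quasi-particle description of $W$ in \cite{SF,G,BuK}, and the idea of using the powers of $e_i(z)$ comes from those works.
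We give a proof that is uniform in the type.

The vectors $e^{\alpha_{i,a}}$ with fixed $i$ generate a commutative vertex algebra, in which each of them has square zero.
For $S\subset\{1,\ldots,k_i\}$, put $\alpha_{i,S}=\sum_{a\in S}\alpha_{i,a}$.
Then
\[
X_{i,m}:=\pm\frac{e_i^m}{m!}=\sum_{|S|=m}\pm e^{\alpha_{i,S}}\in W,
\]
and we choose the sign so that the leading term is $e^{\beta_{i,m}}$.
Note that $e_i^m=0$ for $m>k_i$.
Define $F^\beta\subset W$ by (\ref{eq:F}), and put $F^{<\beta}=\sum_{\beta'<\beta}F^{\beta'}$.

\begin{lem}\label{lem:quadratic}
If $n\geq-(\beta_j|\beta_{j'})$, then $X_j(n)X_{j'}\in F^{<\beta_j+\beta_{j'}}$.
\end{lem}

\begin{proof}
Let $j=(i,m)$ and $j'=(i',m')$.
Suppose first that $i\neq i'$.
The number $-(\alpha_{i,S}|\alpha_{i',S'})$ counts the edges between $S$ and $S'$.
In the situation of (\ref{eq:adj}), it is at most $\min(\rho m,m')$, with equality for initial segments.
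Thus, in every case, it is at most $-(\beta_j|\beta_{j'})$, and so $X_j(n)X_{j'}=0$.

Now suppose that $i=i'$.
Put $e=e_i$, $N=m+m'$ and $m_0=\min(m,m')$, so that $(\beta_j|\beta_{j'})=2m_0$.
The product vanishes for $n\geq0$.
It remains to treat $n=-d-1$ with $0\leq d<2m_0$.

Let $T$ be the translation operator, and write $\exp(zT)e=e+y(z)$, where $y(z)$ has no constant term.
For $0\leq p\leq N$,
\[
Y(e^p,z)e^{N-p}=(e+y(z))^pe^{N-p}=\sum_{r=0}^N\binom pr y(z)^re^{N-r}.
\]
Hence the coefficient $c(p)$ of $z^d$ is a $W$-valued polynomial in $p$ of degree at most $d$.

Let $p<m_0$ or $p>N-m_0$, and put $\beta_{i,0}=0$.
Either one of $p$ and $N-p$ exceeds $k_i$, so that $c(p)=0$, or
\[
\beta_{i,p}+\beta_{i,N-p}<\beta_{i,m}+\beta_{i,m'}.
\]
Indeed, the left side is obtained from the right side by replacing some roots $\alpha_{i,a}$ with roots $\alpha_{i,b}$, $b>a$.
So $c(p)\in F^{<\beta_j+\beta_{j'}}$ for $2m_0$ values of $p$.
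Since $d<2m_0$, interpolation gives $c(m)\in F^{<\beta_j+\beta_{j'}}$.
Finally, $c(m)=\pm m!\,m'!\,X_j(-d-1)X_{j'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
By associativity, all products of $F^\beta$ with $F^{\beta'}$ lie in $F^{\beta+\beta'}$.
So $\mathrm{gr}\,W=\bigoplus_\beta F^\beta/F^{<\beta}$ is a vertex algebra, generated by the classes $\bar X_j$.
Taking the component of charge $\beta$ on $F^\beta$ defines a homomorphism $\mathrm{gr}\,W\to W_L$ with $\bar X_j\mapsto e^{\beta_j}$.
By Lemma \ref{lem:quadratic} and Theorem \ref{thm:known}(2), it has an inverse.

Each coset of $K$ contains only finitely many sums of the $\beta_j$, and $e_i=X_{i,1}$.
Hence, for a non-zero homogeneous $a\in W$, there is a least $\beta$ with $a\in F^\beta$.
The class of $a$ in $F^\beta/F^{<\beta}$ is non-zero, so its image in $W_L$ is the leading term of $a$.
Thus $\ini(W)\subset W_L$.
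The reverse inclusion follows from the surjectivity of the homomorphism.
\end{proof}

\section{The properties of the principal subalgebras}

By associativity, $M^{W_+}=M^{\n[t]}$ for any $L_k(\g)$-module $M$.
In particular, $W^\perp=(V_{L^\circ})^{\n[t]}$.
Theorems \ref{thm:deformed} and \ref{thm:affine} give
\begin{equation}\label{eq:inperp}
\ini\bigl((V_{L^\circ})^{\n[t]}\bigr)=W_{L^\circ}.
\end{equation}
On $V^\lambda$, the operator $h_i(0)$ acts by $(\beta_{i,k_i}|\lambda)$, and this number depends only on $\lambda+K$.

A vector of $W^\perp$ of $\mathfrak{t}$-weight zero spans a trivial $\g$-module, by integrability.
Since $\g$ and $\n[t]$ generate $\g[t]$, the weight zero part of $W^\perp$ is therefore $(V_{L^\circ})^{\g[t]}$.

\subsection{Graded dimensions of the invariant subspaces}

Equality (\ref{eq:inperp}) and Theorem \ref{thm:known}(1) give the following.

\begin{cor}\label{cor:char}
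Let $q$ record the weight and $x_i$ the eigenvalue of $h_i(0)$.
The graded dimension of $(V_{L^\circ})^{\n[t]}$ is
\[
\sum_{(n_j)\in\Z_+^J}\frac{q^{\frac12\sum_{j,j'}(\beta_j^\circ|\beta_{j'}^\circ)n_jn_{j'}}}{\prod_j(q)_{n_j}}\,x_1^{n_{1,k_1}}\cdots x_l^{n_{l,k_l}}.
\]
Setting all $x_i=0$ gives the graded dimension of $(V_{L^\circ})^{\g[t]}$.
\end{cor}

For simply laced $\g$ and $k=2$, the last sum is of the kind found in \cite{KKMM} for diagonal cosets.

\subsection{Duality of the principal subalgebras}

Put $\varpi_i=\beta^\circ_{i,k_i}=\omega_{i,k_i}$.
The $\mathfrak{t}$-weight of $e^{\varpi_i}$ is the $i$-th fundamental weight of $\g$.
Let
\[
W^\circ=\langle e^{\varpi_1},\ldots,e^{\varpi_l}\rangle\subset V_{L^\circ}
\]
be the generalized principal subspace generated by these $l$ vectors.
We come to the main result.

\begin{thm}\label{thm:main}
Let $\g$ be any simple Lie algebra and $k$ any positive integer.
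\begin{enumerate}
\item We have $W=L_k(\g)\cap{}^\perp W^\circ=L_k(\g)\cap{}^\perp\{e^{\varpi_1},\ldots,e^{\varpi_l}\}$.
\item For every irreducible integrable highest weight module $M$ of level $k$,
\[
M^{W_+}=\sum_{\phi\in\mathrm{Hom}_{\hat\g}(V_{L^\circ},M)}\phi(W^\circ).
\]
The case $M=L_k(\g)$ describes the commutant $C=\Com(W,L_k(\g))$.
\item We have $\Com(C,L_k(\g))=W$. That is, $W$ and $C$ form a dual pair.
\end{enumerate}
\end{thm}

\begin{rem}
If $\g$ is simply laced and $k=1$, then $K=0$ and $W^\circ=W_{L^\circ}$.
Parts (1) and (2) then reduce to the theorem of \cite{K1} for root lattices and to its corollaries.
\end{rem}

Part (3) requires one more lemma.
It extends the passage from $C$ to $W^\circ$ carried out for $A_1$ in \cite{K2}.
Its first assertion is the standard argument of \cite[Proposition 11.9]{DL}.

\begin{lem}\label{lem:transfer}
Let $A$ be a subalgebra of a vertex algebra $V$, and $M$ a $V$-module.
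Let $\Phi(z):M\to V((z))$ be a linear map such that, for each $a\in V$,
\begin{equation}\label{eq:local}
(w-z)^N\bigl(Y(a,w)\Phi(z)-\Phi(z)Y(a,w)\bigr)=0
\end{equation}
for some $N\in\Z_+$, with $N=0$ when $a\in A$.
Then $\ker\Phi$ is a submodule of $M$.
It contains $a(n)c$ for all $a\in\Com(\Com(A,V),V)$, $c\in M^{A_+}$ and $n\geq0$.
\end{lem}

\begin{proof}
If $\Phi(z)v=0$, then $(w-z)^N\Phi(z)Y(a,w)v=0$.
Multiplication by $w-z$ is injective on $V((z))((w))$, so $\Phi(z)Y(a,w)v=0$.
Thus $\ker\Phi$ is a submodule.

Now let $a$ and $c$ be as in the statement.
The coefficients of $\Phi(z)c$ lie in $\Com(A,V)$, so they are killed by $a(n)$ for $n\geq0$.
Apply (\ref{eq:local}) to $c$ and take the coefficient of $w^{-n-1}$. This gives
\[
\sum_{r=0}^N\binom Nr(-z)^{N-r}\Phi(z)a(n+r)c=0\qquad(n\geq0).
\]
Since $a(n)c=0$ for large $n$, descending induction gives $\Phi(z)a(n)c=0$ for all $n\geq0$.
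\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:known}(3), applied to the basis of simple roots, shows that $W^\circ$ is killed by all $e^{\alpha_{i,a}}(n)$ with $n\geq0$.
Hence $W^\circ\subset W^\perp$.

By (\ref{eq:inperp}), we can choose homogeneous $s_{i,m}\in W^\perp$ with leading terms $e^{\beta^\circ_{i,m}}$.
For $m=k_i$ we take $s_{i,k_i}=e^{\varpi_i}$.
Let $J_0\subset J$ consist of the pairs $(i,m)$ with $m<k_i$.
For $j\in J_0$, the vector $s_j$ has $\mathfrak{t}$-weight zero, and therefore $\g[t]s_j=0$.

(1) By associativity, $L_k(\g)\subset{}^\perp\{s_j\}_{j\in J_0}$.
Hence, by Theorem \ref{thm:deformed}(2),
\[
W\subset L_k(\g)\cap{}^\perp W^\circ\subset L_k(\g)\cap{}^\perp\{e^{\varpi_1},\ldots,e^{\varpi_l}\}\subset{}^\perp\{s_j\}_{j\in J}=W.
\]

(2) For $j\in J_0$, the modes $s_j\langle n\rangle$ of $\mathcal{Y}(s_j,z)$ are $\hat\g$-endomorphisms of $V_{L^\circ}$, by (\ref{eq:int}).
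Let $U\subset W^\perp$ be the graded subspace spanned by the vectors
\[
s_{j_1}\langle n_1\rangle\cdots s_{j_r}\langle n_r\rangle u\qquad(r\geq0,\ j_1,\ldots,j_r\in J_0),
\]
where $u\in W^\circ$ has a single charge and a single weight.
The component of such a vector in the greatest possible charge is a non-zero scalar times
$e^{\beta^\circ_{j_1}}(n_1)\cdots e^{\beta^\circ_{j_r}}(n_r)u$.
These monomials span $W_{L^\circ}$, by Theorem \ref{thm:known}(1).
So (\ref{eq:in}) and (\ref{eq:inperp}) give $U=W^\perp$, and hence
\[
W^\perp=\mathrm{End}_{\hat\g}(V_{L^\circ})\,W^\circ.
\]
By Lemma \ref{lem:occur}, $M$ is a direct summand of $V_{L^\circ}$.
The projection onto $M$ maps $W^\perp$ onto $M^{W_+}$, which proves the inclusion $\subset$.
The reverse inclusion holds because $W^\circ\subset W^\perp$.

(3) Put $V=L_k(\g)$.
Clearly $W\subset\Com(C,V)$.
Let $a\in\Com(C,V)$, and let $M$ be an irreducible $V$-submodule of $V_{L^\circ}$, with contragredient $M'$.

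Since $V$ is self-dual, there is a non-zero intertwining operator $I$ of type $\binom{V}{M'\;M}$ \cite[Propositions 5.4.7 and 5.5.2]{FHL}.
Let $c'$ be a highest weight vector of $M'$.
It generates $M'$, so $I(c',z)\neq0$.
It is killed by $\n[t]$, so $I(c',z)$ commutes with $W$.
After multiplication by a power of $z$, the operator $I(c',z)$ satisfies the hypotheses of Lemma \ref{lem:transfer} with $A=W$.
Its kernel is zero, since $M$ is irreducible.
Hence $a(n)M^{W_+}=0$ for $n\geq0$.

As $V_{L^\circ}$ is a direct sum of such modules $M$, we obtain $a\in{}^\perp(W^\perp)=W$.
\end{proof}

The same lemma extends the dual pair theorem of \cite{K2} from $A_1$ to all even lattices.

\begin{cor}\label{cor:lattice}
In the even case of section 2, with any basis, every deformed principal subspace $A\subset V_L$ forms a dual pair with its commutant in $V_L$.
In particular, this holds for $A=W_L$.
\end{cor}

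\begin{proof}
Let $\lambda\in L^\circ$.
The semigroup $\sum\Z_+\beta_j^\circ$ maps onto the finite group $L^\circ/L$.
So Theorem \ref{thm:deformed}(1) gives a non-zero homogeneous $c'\in A^\perp\cap V_{L-\lambda}$.
The operator $\mathcal{Y}(c',z)$ is non-zero on the irreducible module $V_{L+\lambda}$.
By (\ref{eq:int}), it satisfies the hypotheses of Lemma \ref{lem:transfer}, up to a power of $z$.
Hence the double commutant of $A$ lies in ${}^\perp(A^\perp)=A$.
\end{proof}

\section{The principal subalgebras at arbitrary levels}

\subsection{The universal affine vertex algebras}

Let $k\in\C$, and let $h^\vee$ be the dual Coxeter number.
Put $\g_-=t^{-1}\g[t^{-1}]$.
In this subsection, $W$ denotes the subalgebra generated by $\n$ in the universal affine vertex algebra $V^k(\g)=U(\g_-)\vac$.

\begin{thm}\label{thm:univ}
The subalgebra $W$ and its commutant form a dual pair in $V^k(\g)$ if and only if $k\neq-h^\vee$.
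\end{thm}

We need two lemmas.
For a dominant integral weight $\mu$ of $\g$, let $Z_\mu$ be the irreducible $\g$-module of highest weight $\mu$.
Let $V^k(\mu)$ be the level $k$ Weyl module induced from $Z_\mu$, and $L_k(\mu)$ its irreducible quotient.
Highest weight vectors are denoted by $v_\mu$.

The recursion in the next proof is that of the Knizhnik--Zamolodchikov equation, as in \cite{TK}.

\begin{lem}\label{lem:KZ}
If $k\neq-h^\vee$, there is a non-zero map $\Phi(z):V^k(\mu)\to V^k(\g)((z))$ satisfying the hypotheses of Lemma \ref{lem:transfer} with $A=W$.
\end{lem}

\begin{proof}
We first work at an indeterminate level $\kappa$, over the field $\C(\kappa)$.
Let $V_d$ be the weight $d$ part of $V^\kappa(\g)=U(\g_-)\vac$.
Let $\{J_a\}$ and $\{J^a\}$ be dual bases of $\g$, and $\Omega=\sum_aJ_aJ^a$.
On $V_d$, the Sugawara formula reads
\begin{equation}\label{eq:sug}
(\kappa+h^\vee)d-\tfrac12\Omega=\sum_{n\geq1}\sum_aJ_a(-n)J^a(n).
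\end{equation}
For $d>0$ the left side is invertible, so no non-zero vector of $V_d$ is killed by $t\g[t]$.
Hence the action gives a perfect pairing $U(t\g[t])_d\times V_d\to V_0$.

Put $Z=Z_\mu^*\otimes Z_\mu$, and let $\phi_0:Z\to V_0$ be the natural pairing.
Let $U(t\g[t])$ act on $Z$ by $x(n)\mapsto x\otimes1$.
Define $\phi_d:Z\to V_d$ by the condition $y\phi_d(\zeta)=\phi_0(y\zeta)$ for all $y\in U(t\g[t])_d$, and put $\phi_d=0$ for $d<0$.
These maps are $\g$-equivariant, and
\begin{equation}\label{eq:phi}
x(n)\phi_d=\phi_{d-n}\circ(x\otimes1)\qquad(x\in\g,\ n\geq1).
\end{equation}
By (\ref{eq:sug}),
\[
\phi_d\circ\bigl((\kappa+h^\vee)d-\tfrac12\Omega|_Z\bigr)=\sum_{n\geq1}\sum_aJ_a(-n)\phi_{d-n}\circ(J^a\otimes1).
\]
Since $\dim Z<\infty$ and $k\neq-h^\vee$, the operator in parentheses is invertible at $\kappa=k$ for all large $d$.
The operators $J_a(-n)$ do not depend on $\kappa$.
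Therefore the orders of the poles of the $\phi_d$ at $\kappa=k$ are bounded.
Let $N\geq0$ be the greatest of these orders, and put $\psi_d=((\kappa-k)^N\phi_d)|_{\kappa=k}$.
The $\psi_d$ are $\g$-equivariant, not all zero, and satisfy (\ref{eq:phi}) at level $k$.

The space $H=\mathrm{Hom}(Z_\mu^*,V^k(\g)((z)))$ is a level $k$ module for $\hat\g$ under
\[
(x(n)f)(\xi)=x(n)f(\xi)-z^nf(x\xi).
\]
The series $\sum_d\psi_dz^d$ defines a non-zero $\g$-map $Z_\mu\to H$ whose image is killed by $t\g[t]$.
It extends to a homomorphism $V^k(\mu)\to H$.
Thus we have maps $\Psi(\xi,z):V^k(\mu)\to V^k(\g)((z))$, linear in $\xi\in Z_\mu^*$ and not all zero, with
\[
[x(n),\Psi(\xi,z)]=z^n\Psi(x\xi,z)\qquad(x\in\g,\ n\in\Z).
\]
Take $\Phi(z)=\Psi(\xi,z)$, where $\xi$ is a highest weight vector.
It is non-zero because $\xi$ generates $Z_\mu^*$.
It commutes with $W$, and it satisfies (\ref{eq:local}) by Dong's lemma.
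\end{proof}

\begin{lem}\label{lem:verma}
Let $k\neq-h^\vee$ and $a\in V^k(\g)$.
Suppose that $a(n)v_\mu=0$ in $L_k(\mu)$ for all $n\geq0$ and all dominant integral $\mu$.
Then $a\in W$.
\end{lem}

\begin{proof}
Consider the vectors $a(n)v_\mu$, $n\geq0$, in the Verma module $U(\g_-)\otimes U(\n_-)v_\mu$.
They lie in a finite sum of weight spaces, whose positions relative to the highest weight do not depend on $\mu$.
By the Kac--Kazhdan determinant formula \cite{KK}, the Shapovalov determinant of each of these spaces is a product of powers of $k+h^\vee$ and of non-constant affine functions of $\mu$.
So, outside finitely many hyperplanes, these spaces inject into $L_k(\mu)$.
Hence $Y(a,z)v_\mu$ has no polar part in the Verma module, for a set of $\mu$ that spans $\mathfrak{t}^*$.

Let $a$ have PBW degree $p\geq1$ and symbol $\bar a\in S^p(\g_-)$.
The field of a monomial in $U(\g_-)$ is a normally ordered product of the fields of its factors $x(-n-1)$.
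The creation part of such a factor is $\exp(zT)x(-n-1)$, where $T$ is the derivation $x(-m)\mapsto mx(-m-1)$ of $U(\g_-)$.
Its annihilation part acts on $U(\n_-)v_\mu$ as $(-1)^nz^{-n-1}x$.
Consequently,
\[
Y(a,z)v_\mu=(\exp(zT)\otimes1)\bigl(a\otimes v_\mu+R(z)\bigr),
\]
where $R(z)$ has only negative powers of $z$, and its coefficients have PBW degree at most $p-1$ in $U(\g_-)$.
Modulo degree $p-2$,
\[
R(z)=\sum_{n\geq0}\sum_x(-1)^nz^{-n-1}\frac{\partial\bar a}{\partial x(-n-1)}\otimes xv_\mu,
\]
where $x$ runs over the basis of $\g$ consisting of root vectors and the $h_i$.

Since $\exp(zT)$ is an invertible power series, $R(z)=0$ for the above $\mu$.
The vector $v_\mu$ and the vectors $xv_\mu$, for negative root vectors $x$, are linearly independent.
Moreover, the weights $\mu$ span $\mathfrak{t}^*$.
So $\bar a$ does not depend on $x(-n-1)$ unless $x\in\n$.
Thus $\bar a$ is the symbol of an element of $W$.
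Elements of $W$ satisfy the hypothesis of the lemma, so we can subtract this element and use induction on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $k\neq-h^\vee$, and let $a$ lie in the double commutant of $W$.
By Lemmas \ref{lem:transfer} and \ref{lem:KZ}, the vectors $a(n)v_\mu$ with $n\geq0$ lie in a proper submodule of $V^k(\mu)$.
So they vanish in $L_k(\mu)$, and $a\in W$ by Lemma \ref{lem:verma}.

If $k=-h^\vee$, the vector $\sum_aJ_a(-1)J^a(-1)\vac$ is central, so it lies in the double commutant.
It is not in $W$, because the $\mathfrak{t}$-weight zero part of $W$ is $\C\vac$.
\end{proof}

\subsection{The simple quotients}

By Theorems \ref{thm:main} and \ref{thm:univ}, the dual pair property holds in $L_k(\g)$ when $k$ is a positive integer and whenever $V^k(\g)$ is simple, for instance when $k\notin\mathbb{Q}$.
It does not hold at all non-critical levels.

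\begin{prop}\label{prop:counter}
In $L_{-1/2}(\mathfrak{sl}_2)$, the principal subalgebra $W$ is strictly smaller than its double commutant.
\end{prop}

\begin{proof}
By \cite{FF}, $L_{-1/2}(\mathfrak{sl}_2)$ is the even part of the symplectic boson algebra $\C[\varphi(-n),\varphi^*(-n)\mid n\geq1]$.
Here $\varphi(n)=\partial/\partial\varphi^*(-n-1)$ for $n\geq0$, and $e_1(z)=\frac12\varphi(z)^2$.
Write $\varphi(z)=\varphi_+(z)+\varphi_-(z)$, where $\varphi_-(z)$ is the polar part.

Let $c$ lie in the commutant $C$ of $W$, and let $c_p$ be its part of top degree $p$ in the variables $\varphi^*(-n)$.
Suppose that $p>0$.
Then $\varphi_-(z)c_p\neq0$, and so $\varphi_+(z)\varphi_-(z)c_p$ has a non-zero polar part.
But this is the degree $p-1$ component of the polar part of $e_1(z)c$, which is zero.
Hence $p=0$.

Thus $C$ is the even part of $\C[\varphi(-n)\mid n\geq1]$.
It is commutative, so it lies in its own commutant.
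The vector $\varphi(-2)^2\in C$ has weight $3$ and the same $\mathfrak{t}$-weight as $e_1$.
The corresponding subspace of $W$ is spanned by $e_1(-3)\vac=\varphi(-1)\varphi(-3)+\frac12\varphi(-2)^2$.
Therefore $\varphi(-2)^2\notin W$.
\end{proof}

\end{document}
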